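\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}

\title[Standard conjectures for one-parameter families]{The standard conjectures for one-parameter families of abelian and hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the standard conjectures for the total space of an abelian scheme of relative dimension at most five over a complex projective curve, apart from two explicit exceptions. We also prove them for any smooth projective family of varieties of generalized Kummer type over such a curve. Singular fibres are allowed if their components satisfy the conjectures, and they are arbitrary when the total space is a fourfold.
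\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's standard conjectures are known for few classes of varieties. For a smooth projective complex variety $X$ of dimension $d$, they amount to the existence of isomorphisms $H^{2d-k}(X,\QQ)\to H^k(X,\QQ)$ induced by algebraic cycles, for all $k\leq d$. They hold for surfaces and abelian varieties (see \cite{Kl68}), and for hyper-K\"ahler varieties of $\mathrm{K}3^{[n]}$-type \cite{CM13}.

The conjectures are not known to pass from the fibres of a family to its total space, even when the base is a curve. This problem is of particular interest for abelian schemes. Andr\'e \cite[\S6.3]{An96} showed that the standard conjectures for all abelian schemes over projective curves would imply the Hodge conjecture for all abelian varieties; see also Abdulali \cite{Ab94}.

Families of abelian varieties over curves have been studied systematically by Tankeev. In \cite{Ta03} he reduced the problem for abelian schemes to one about monodromy invariant classes, and solved it when a fibre has endomorphism ring $\ZZ$, outside a list of exceptional dimensions. He later treated compactified families of abelian fourfolds with generic endomorphism ring $\ZZ$, under restrictions on the degenerate fibres \cite{Ta22}, and fourfolds fibred in abelian threefolds with a place of bad semistable reduction \cite{Ta24}.

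In this article we allow larger endomorphism algebras, repeated factors, and other types of fibres. By a \emph{fibration} we mean a surjective morphism $f\colon X\to C$ with connected fibres from a smooth projective complex variety to a smooth projective curve. We call it \emph{admissible} if $\dim X\leq 4$, or if every irreducible component of a singular fibre has a desingularization which satisfies the standard conjectures. Smooth fibrations are admissible. So are those whose singular fibres are unions of smooth toric bundles over abelian varieties (Remark~\ref{rmk:toric}), as in the semistable models of K\"unnemann \cite{Ku98}.

Assume that the general fibre of $f$ is an abelian variety. Over a finite \'etale cover $U$ of a dense open subset of $C$, the family becomes an abelian scheme isogenous to
\begin{equation}\label{eq:decomposition}
(A_0\times U)\times_U\mathcal{A}_1^{n_1}\times_U\dots\times_U\mathcal{A}_s^{n_s},
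\end{equation}
where the $\mathcal{A}_i$ are not isotrivial and have simple, pairwise non-isogenous geometric generic fibres. We call the very general fibres $A_i$ of the $\mathcal{A}_i$ the \emph{moving factors}, and the $n_i$ their multiplicities. A \emph{Mumford fourfold} is an abelian fourfold with endomorphism ring $\ZZ$ whose Hodge group is smaller than $\mathrm{Sp}_8$.

\begin{theorem}\label{thm:main}
Let $f\colon X\to C$ be an admissible fibration whose general fibre is an abelian variety. Assume that all moving factors have dimension at most $5$, that those which are Mumford fourfolds have multiplicity one, and that none of them is
\begin{itemize}
\item[(E1)] a fourfold whose endomorphism algebra is a quartic CM field, or
\item[(E2)] a fivefold whose endomorphism algebra is an imaginary quadratic field, acting with signature $(4,1)$.
\end{itemize}
Then the standard conjectures hold for $X$.
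\end{theorem}

There is no condition on $A_0$ and no bound on the dimension of $X$. To prove the theorem, we show that the monodromy invariant classes on a very general fibre come, through algebraic correspondences, from an abelian variety which does not depend on the fibre. These classes need not be Hodge classes. The required correspondences are obtained from Markman's theorem on Weil classes \cite{Ma25}, after adding elliptic curves and rescaling the polarization. We do not settle the cases (E1) and (E2), nor that of a repeated Mumford fourfold; Remark~\ref{rmk:exceptions} explains what is missing.

In relative dimension $4$, the only exception disappears as soon as the family degenerates.

\begin{corollary}\label{cor:fourfolds}
Let $f\colon X\to C$ be an admissible fibration in abelian fourfolds. If the monodromy around some singular fibre has infinite order, then the standard conjectures hold for $X$.
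\end{corollary}

In relative dimension $3$, Theorem~\ref{thm:main} applies to every fibration in abelian varieties. It is a special case of the following statement.

\begin{theorem}\label{thm:dimfour}
Let $X$ be a smooth projective complex fourfold with a fibration whose general fibre has numerically trivial canonical class and infinite fundamental group. Then the standard conjectures hold for $X$.
\end{theorem}

The intermediate Jacobian of a hyper-K\"ahler variety of generalized Kummer type is an abelian fourfold of Weil type \cite{OG21}. By the recent work of Floccari and Fu \cite{FF26} and of Wen and Wen \cite{WW26}, it accounts for the whole cohomology of the variety. This leads to a result without exceptions in any dimension.

\begin{theorem}\label{thm:kummer}
Let $f\colon X\to C$ be an admissible fibration whose general fibre is a hyper-K\"ahler variety of $\mathrm{Kum}^n$-type, $n\geq 2$. Then the standard conjectures hold for $X$.
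\end{theorem}

In all these cases, homological and numerical equivalence therefore coincide on every power of $X$, and the K\"unneth components of the diagonal of $X$ are algebraic.

\section{Correspondences}

Varieties are defined over $\CC$, cohomology has rational coefficients unless otherwise stated, and Tate twists are omitted. Let $Y$ and $Z$ be smooth projective varieties. A linear map $H^i(Y)\to H^k(Z)$ is \emph{algebraic} if it is induced by an algebraic cycle with rational coefficients on $Y\times Z$; nothing is required of the action of the cycle in other degrees. Sums and compositions of algebraic maps are algebraic, and so are their transposes with respect to Poincar\'e duality.

We use the standard conjectures in the following form; see \cite[\S2]{Kl68} and \cite[Theorem~4-1]{Kl94}.

\begin{theorem}\label{thm:kleiman}
The standard conjectures hold for a smooth projective variety $X$ of dimension $d$ if and only if there is an algebraic isomorphism $H^{2d-k}(X)\to H^k(X)$ for each $k<d$. In this case the inverses of the hard Lefschetz isomorphisms and the projectors of the Lefschetz decomposition are algebraic. The conjectures hold for curves, surfaces and abelian varieties, and they are stable under products.
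\end{theorem}

We denote by $H^\bullet(Z)_Y\subset H^\bullet(Z)$ the sum of the images of all algebraic maps $H^i(Y^r)\to H^k(Z)$, for $i,k,r\geq 0$. It contains the algebraic classes, and these subspaces are preserved by algebraic maps and by exterior products. In particular $H^\bullet(Z)_Y$ is a subalgebra. As in \cite{Ar06}, we say that $Z$ is \emph{motivated} by $Y$ if $H^\bullet(Z)_Y=H^\bullet(Z)$.

For $X$ of dimension $d$, let $S^k(X)\subset H^k(X)$ be the sum of the images of all algebraic maps $H^{2d-k}(X)\to H^k(X)$. The next lemma is a version of a familiar argument with the Hodge--Riemann relations; compare \cite[\S4]{Ar06} and \cite{Ch13}.

\begin{lemma}\label{lem:span}
Let $X$ and $Y$ be smooth projective varieties, and let $d=\dim X$.
\begin{itemize}
\item[(i)] If the standard conjectures hold for $Y$, then $H^k(X)_Y\subset S^k(X)$.
\item[(ii)] If $S^k(X)=H^k(X)$ for all $k<d$, then the standard conjectures hold for $X$.
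\end{itemize}
In particular, the standard conjectures for $Y$ imply those for any variety motivated by $Y$.
\end{lemma}

\begin{proof}
Let $w$ denote the Weil operator. We call a morphism of Hodge structures $u\colon W^\vee\to W$ positive if $\langle u(x),wx\rangle>0$ for all non-zero $x\in W^\vee_\RR$. Given finitely many morphisms of Hodge structures $g_j\colon W_j\to V$ and positive morphisms $u_j\colon W_j^\vee\to W_j$, put $\theta=\sum_j g_ju_jg_j^\vee\colon V^\vee\to V$. For $y\in V^\vee_\RR$ we have
\[
\langle\theta(y),wy\rangle=\sum_j\langle u_j(g_j^\vee y),w g_j^\vee y\rangle .
\]
Hence $\ker\theta=\bigcap_j\ker g_j^\vee$. Comparing dimensions, we get
\begin{equation}\label{eq:image}
\im\theta=\sum_j\im g_j.
\end{equation}

(i) The variety $Y^r$ satisfies the standard conjectures. Consider the map $H^i(Y^r)^\vee\to H^i(Y^r)$ given by the hard Lefschetz isomorphism or its inverse. After changing its sign on suitable Lefschetz summands, it is positive by the Hodge--Riemann relations, and it is algebraic by Theorem~\ref{thm:kleiman}. By \eqref{eq:image}, any algebraic map $H^i(Y^r)\to H^k(X)$ has the same image as an algebraic map $H^{2d-k}(X)\to H^k(X)$.

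(ii) Let $L$ be the cup-product with an ample class. We prove by induction on $k<d$ that the inverse $\Lambda_k$ of $L^{d-k}\colon H^k(X)\to H^{2d-k}(X)$ is algebraic. By induction, the operators $L^r\Lambda_{k-2r}L^{d-k+r}$ on $H^k(X)$ are algebraic for $r\geq 1$. They are the projectors onto $L^rH^{k-2r}(X)$ along the remaining Lefschetz summands. Thus the projector onto each Lefschetz summand of $H^k(X)$ is algebraic. Changing the sign of $L^{d-k}$ on suitable summands, we obtain a positive algebraic map $u\colon H^k(X)\to H^{2d-k}(X)$.

Choose algebraic maps $g_j\colon H^{2d-k}(X)\to H^k(X)$ whose images span $H^k(X)$. By \eqref{eq:image}, the algebraic map $\theta=\sum_jg_jug_j^\vee$ is an isomorphism. By the Cayley--Hamilton theorem $(\theta L^{d-k})^{-1}$ is algebraic, and hence so is $\Lambda_k=(\theta L^{d-k})^{-1}\theta$.
\end{proof}

\begin{remark}\label{rmk:toric}
Let $Z\to A$ be a bundle of smooth projective toric varieties associated with a torsor under a torus over an abelian variety. By the Leray--Hirsch theorem, the boundary divisors generate $H^\bullet(Z)$ as an algebra over $H^\bullet(A)$. So $Z$ is motivated by $A$, and satisfies the standard conjectures.
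\end{remark}

Let now $\mathcal{Z}\to U$ be a smooth projective family over a smooth connected curve. A property holds for very general $t\in U$ if it holds outside a countable subset.

\begin{remark}\label{rmk:spread}
The relative Hilbert scheme has countably many components. This has the following standard consequence. If $t$ is very general, then for any algebraic class $\gamma$ on $Z_t$ there are a connected finite \'etale cover $U'$ of a Zariski neighbourhood of $t$, a point $t'\in U'$ above $t$, and a cycle on $\mathcal{Z}\times_UU'$ whose class restricts to $\gamma$ on the fibre over $t'$. In particular, an algebraic map between the fibres at a very general point of two such families commutes with a subgroup of finite index of $\pi_1(U,t)$.
\end{remark}

Let $M$ be the identity component of the Zariski closure of the monodromy group of $H^\bullet(Z_t)$. Then $H^\bullet(Z_t)^M$ is the space of classes with finite monodromy orbit. We say that a smooth projective variety $Y$ \emph{controls} the family if
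\[
H^\bullet(Z_t)^M\subset H^\bullet(Z_t)_Y\qquad\text{for very general } t.
\]
The point is that $Y$ does not depend on $t$. The condition is not affected by shrinking $U$ or by passing to a finite \'etale cover.

The following criterion extends to general fibrations the reduction found by Tankeev \cite{Ta03} for abelian schemes.

\begin{proposition}\label{prop:criterion}
Let $f\colon X\to C$ be an admissible fibration whose very general fibre satisfies the standard conjectures. Then they hold for $X$ if and only if the family of smooth fibres of $f$ is controlled by a variety which satisfies them.
\end{proposition}

\begin{proof}[Proof of sufficiency]
Let $Y$ be such a variety, and let $d=\dim X$. We fix $k<d$ and $\alpha\in H^k(X)$, and show that $\alpha\in S^k(X)$. This suffices by Lemma~\ref{lem:span}(ii). Let $t$ be very general, and let $U$ be an affine neighbourhood of $t$ over which $f$ is smooth. We will shrink $U$ when needed.

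\emph{Step 1.} The class $\alpha|_{X_t}$ is monodromy invariant. Hence it is a sum of classes $\gamma_{j*}(y_j)$, with $y_j\in H^\bullet(Y^{r_j})$ and $\gamma_j$ a cycle on $Y^{r_j}\times X_t$. By Remark~\ref{rmk:spread}, the $\gamma_j$ extend to cycles $\Gamma_j$ on $Y^{r_j}\times X_{U'}$, for a connected finite \'etale cover $U'\to U$ of some degree $e$. The class $\sum_j\Gamma_{j*}(y_j)$ agrees with the pull-back of $\alpha$ on one fibre of $X_{U'}\to U'$, and therefore on all fibres.

Push each $\Gamma_j$ forward to $Y^{r_j}\times X_U$, and let $\overline{\Gamma}_j$ be the closure in $Y^{r_j}\times X$. Then $\beta=\frac1e\sum_j\overline{\Gamma}_{j*}(y_j)$ has the same restriction to $X_t$ as $\alpha$. By Lemma~\ref{lem:span}(i) it lies in $S^k(X)$. Replacing $\alpha$ by $\alpha-\beta$, we may assume that $\alpha|_{X_t}=0$. If $k=0$ we are done.

\emph{Step 2.} As $U$ is an affine curve, the Leray spectral sequence gives exact sequences
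\[
0\to H^1(U,R^{i-1}f_*\QQ)\to H^i(X_U)\to H^0(U,R^if_*\QQ)\to 0 .
\]
Thus $\alpha|_{X_U}$ lies in $H^1(U,R^{k-1}f_*\QQ)$. Let $L$ be the cup-product with an ample class on $X$. The fibres have dimension $d-1$, so over $U$ we have the hard Lefschetz isomorphism
\[
L^{d-k}\colon R^{k-1}f_*\QQ\xrightarrow{\ \sim\ }R^{2d-k-1}f_*\QQ .
\]
By assumption, its inverse at $t$ is induced by a cycle on $X_t\times X_t$. We extend this cycle over a connected finite \'etale cover of $U$. The extension induces a morphism of local systems, which is inverse to $L^{d-k}$ at one point and hence everywhere. Pushing forward and dividing by the degree, we get a cycle $\Theta$ on $X_U\times_UX_U$ with the same property.

Let $\overline{\Theta}$ be the closure of $\Theta$ in $X\times X$. It is supported on $X\times_CX$. Its action on $H^\bullet(X)$ is therefore compatible, under restriction, with the action of the relative correspondence $\Theta$ on $H^\bullet(X_U)$. The latter is compatible with the above exact sequences. It follows that the class
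\[
\beta'=\overline{\Theta}_*(L^{d-k}\alpha)\in S^k(X)
\]
has the same restriction to $X_U$ as $\alpha$. We may thus assume that $\alpha|_{X_U}=0$.

\emph{Step 3.} By \cite[Corollaire 8.2.8]{De74}, the class $\alpha$ now lies in the sum of the images of the Gysin maps $H^{k-2}(D)\to H^k(X)$, where $D$ runs over desingularizations of the components of $X\smallsetminus X_U$. If $d\leq 4$, then $k-2\leq 1$, and $H^{k-2}(D)$ is pulled back from the Albanese variety of $D$. If $d>4$, we can choose the varieties $D$ coming from singular fibres so that they satisfy the standard conjectures, and the Gysin map of any smooth fibre has the same image as that of $X_t$. In all cases, Lemma~\ref{lem:span}(i) gives $\alpha\in S^k(X)$.
\end{proof}

\begin{remark}\label{rmk:necessary}
Only sufficiency is proved above and used below. Step~1 needs the inclusion in $H^\bullet(X_t)_Y$ only for the classes fixed by the full monodromy group, and necessity in Proposition~\ref{prop:criterion} is asserted only for these classes. For them it follows from the theorem of the fixed part \cite[\S4.1]{De71}, on taking $Y=X$. They exhaust $H^\bullet(X_t)^M$ when the Zariski closure of the monodromy group is connected.
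\end{remark}

\section{Some known results}

We write $\Hg(A)$ for the Hodge group of an abelian variety $A$. Monodromy groups are related to Hodge groups by the following results of Deligne and Andr\'e.

\begin{theorem}[{\cite[\S4]{De71}, \cite[Theorem 1]{An92}}]\label{thm:monodromy}
For any smooth projective family $\mathcal{Z}\to U$, the group $M$ is semisimple, and the spaces $H^k(Z_t)^M$ form a variation of Hodge structure which becomes constant on a finite \'etale cover of $U$. If $\mathcal{Z}$ is an abelian scheme and $t$ is very general, then $M$ is a normal subgroup of the derived group of $\Hg(Z_t)$.
\end{theorem}

In particular, $M$ is non-trivial for an abelian scheme which is not isotrivial, and a moving factor is never of CM type.

The Hodge groups of simple abelian varieties of dimension at most $5$ are known, by the work of Tankeev and Ribet in prime dimension \cite{Ri83} and of Moonen and Zarhin in dimension $4$ \cite{MZ95}; see also \cite[\S2]{MZ99}. We need the following consequence of their classification.

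\begin{theorem}\label{thm:groups}
Let $A$ be a simple abelian variety of dimension $g\leq 5$, not of CM type. Let $G$ be the derived group of $\Hg(A)$. If $A$ is of type \textup{(E1)}, its endomorphism field has signatures $(2,0)$ and $(1,1)$ at its two infinite places. Otherwise, $\Lie G$ is simple over $\QQ$ and one of the following holds.
\begin{itemize}
\item[(S)] We have $\Hg(A)=G$. The group $G_\CC$ is a product of symplectic groups, $G_\RR$ has no compact factor, and $H^1(A,\CC)$ is a sum of standard representations of the factors of $G_\CC$.
\item[(U)] We have $g\geq 3$, and $\End(A)_\QQ$ is an imaginary quadratic field $K$, of signature $(p,q)$ with $p\geq q\geq 1$. The eigenspace decomposition is $H^1(A,\CC)=W\oplus W^\vee$. Moreover $G_\RR=\mathrm{SU}(p,q)$ and $G_\CC=\mathrm{SL}(W)\subset\Hg(A)_\CC\subset\mathrm{GL}(W)$.
\item[(O)] We have $g=4$, $\Hg(A)=G$, and $\End(A)_\QQ$ is a definite quaternion algebra. Moreover $H^1(A,\CC)=W^{\oplus 2}$, with $G_\CC=\mathrm{SO}(W)$ and $\Lie G_\RR\cong\mathfrak{sl}_2(\RR)\oplus\mathfrak{su}_2$.
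\item[(M)] The variety $A$ is a Mumford fourfold. We have $\Hg(A)=G$ and $\Lie G_\RR\cong\mathfrak{sl}_2(\RR)\oplus\mathfrak{su}_2\oplus\mathfrak{su}_2$.
\end{itemize}
In cases \textup{(O)} and \textup{(M)}, every irreducible summand of $H^1(A,\CC)$ is the tensor product of the standard representations of all the simple ideals of $\Lie G_\CC$.
\end{theorem}

Let $B$ be an abelian variety of dimension $2p$ on which an imaginary quadratic field $K$ acts with signature $(p,p)$. One says that $B$ is of Weil type. The plane $\bigwedge^{2p}_KH^1(B)\subset H^{2p}(B)$ consists of Hodge classes, called Weil classes. A polarization whose Rosati involution induces complex conjugation on $K$ defines a Hermitian form of signature $(p,p)$ on $H_1(B)$. The class of its determinant in $\QQ^\times/\mathrm{Nm}(K^\times)$ is the discriminant.

\begin{theorem}[{\cite[Theorem 1.5.1, Corollary 1.6.1]{Ma25}}]\label{thm:markman}
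The Weil classes on a polarized abelian sixfold of Weil type with discriminant $-1$ are algebraic. The Hodge conjecture holds for abelian fourfolds.
\end{theorem}

The last result is needed only for Theorem~\ref{thm:kummer}. Its first assertion is due to O'Grady \cite{OG21}. The second is contained in the preprints \cite{FF26}, for dimensions divisible by four, and \cite{WW26}, for the remaining ones.

\begin{theorem}\label{thm:jacobian}
Let $Z$ be a projective variety of $\mathrm{Kum}^n$-type, $n\geq 2$. Its intermediate Jacobian $J^3(Z)$ is an abelian fourfold of Weil type, and $Z$ is motivated by $J^3(Z)$.
\end{theorem}

\section{Conclusion}

We first determine the monodromy group of the family \eqref{eq:decomposition}. Let $G_i$ be the derived group of $\Hg(A_i)$.

\begin{lemma}\label{lem:product}
Assume that the moving factors $A_1,\dots,A_s$ have dimension at most $5$ and are not of type \textup{(E1)}. Then $M=G_1\times\dots\times G_s$.
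\end{lemma}

\begin{proof}
Put $\mathfrak{m}=\Lie M$ and $H_i=H^1(A_i)$. By Theorem~\ref{thm:monodromy}, the image of $\mathfrak{m}$ in $\Lie G_i$ is a non-zero ideal. By Theorem~\ref{thm:groups} it is all of $\Lie G_i$. As $\mathfrak{m}$ is semisimple, exactly one $\QQ$-simple ideal $\mathfrak{m}_i$ of $\mathfrak{m}$ acts non-trivially on $H_i$, and it maps isomorphically to $\Lie G_i$. Every $\QQ$-simple ideal occurs in this way. So we must show that the $\mathfrak{m}_i$ are distinct.

Suppose that $\mathfrak{m}_i=\mathfrak{m}_j$ with $i\neq j$. We claim that $\Hom_{\mathfrak{m}}(H_i,H_j)\neq 0$. If $\mathfrak{m}_{i,\RR}$ has a compact factor, then $A_i$ and $A_j$ are both of type (O) or both of type (M), and the claim follows from the last sentence of Theorem~\ref{thm:groups}. Otherwise, each of them is of type (S) or (U). Choose a simple ideal of $\mathfrak{m}_{i,\CC}$. Its non-trivial irreducible representations of least dimension are the standard one and its dual. They occur in both $H_{i,\CC}$ and $H_{j,\CC}$, with the other ideals acting trivially. This proves the claim.

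Let $\mathfrak{h}=\Lie\Hg(A_1\times\dots\times A_s)$. It is reductive, and $\mathfrak{m}$ is an ideal in it. We can thus write the complex structure $J\in\mathfrak{h}_\RR$ as $J'+J''$, where $J'\in\mathfrak{m}_\RR$ and $J''$ commutes with $\mathfrak{m}$. Decompose $H_{i,\CC}$ and $H_{j,\CC}$ into irreducible $\mathfrak{h}$-modules. Each summand is irreducible under $\mathfrak{m}$, since $\mathfrak{m}$ surjects onto $\Lie G_i$ and $\Lie G_j$. Hence $J''$ acts on it by a scalar. Moreover, $J$ has both eigenvalues $\pm\sqrt{-1}$ on each summand. This holds in case (U) because $p,q\geq 1$, and in the other cases because the Hodge group is semisimple, so that $J$ has trace zero.

Let $\phi$ be an isomorphism of $\mathfrak{m}$-modules from a summand of $H_{i,\CC}$ to a summand of $H_{j,\CC}$. It commutes with $J'$, so $\phi J\phi^{-1}-J$ is a scalar. This scalar vanishes, since $\phi J\phi^{-1}$ and $J$ have the same eigenvalues. Such maps $\phi$ span $\Hom_{\mathfrak{m}}(H_i,H_j)_\CC$. Therefore every element of the non-zero space $\Hom_{\mathfrak{m}}(H_i,H_j)$ is a morphism of Hodge structures. This is absurd, as $A_i$ and $A_j$ are simple and not isogenous.
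\end{proof}

The next lemma provides the algebraic correspondences.

\begin{lemma}\label{lem:invariants}
Let $A$ and $G$ be as in Theorem~\ref{thm:groups}. Assume that $A$ is of type \textup{(S)}, \textup{(U)} or \textup{(O)}, and not of type \textup{(E2)}. Let $E$ be an elliptic curve with complex multiplication by $K$ in case \textup{(U)}, and a point otherwise. Then
\[
H^\bullet(A^r)^G\subset H^\bullet(A^r)_E\qquad\text{for all } r\geq 1.
\]
\end{lemma}

\begin{proof}
The $G$-invariants in $H^2(A^r)$ are Hodge classes. This is clear if $G=\Hg(A)$. In case (U) they are fixed by $\mathrm{GL}(W)$, because $\dim W\geq 3$. So they are algebraic, by the Lefschetz $(1,1)$ theorem.

We apply the first fundamental theorem of invariant theory to $H^\bullet(A^r,\CC)=\bigwedge^\bullet H^1(A^r,\CC)$. In case (S) the invariants are generated in degree $2$, and we are done.

In case (O) we have $H^1(A^r,\CC)=W\otimes\CC^{2r}$. The invariants are generated by those of degree $2$ and by the lines $\bigwedge^4(W\otimes v)$, for $v\in\CC^{2r}$. Each such line is the image of a line in $H^4(A,\CC)^G$ under an element of
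\[
\Hom(A^r,A)\otimes\CC=\Hom(\CC^2,\CC^{2r}).
\]
The lattice $\Hom(A^r,A)$ is Zariski dense in this space. Hence these lines lie in the complex span of the pull-backs of Hodge classes on $A$, which are algebraic by Theorem~\ref{thm:markman}.

In case (U), the same argument shows that the invariants are generated by those of degree $2$ and by the pull-backs of the rational plane
\[
D(A)={\textstyle\bigwedge_K^g}H^1(A),\qquad D(A)_\CC={\textstyle\bigwedge^g}W\oplus{\textstyle\bigwedge^g}W^\vee .
\]
It remains to see that $D(A)\subset H^g(A)_E$. Our assumptions leave the signatures $(2,1)$, $(2,2)$, $(3,1)$ and $(3,2)$. For $(2,2)$, the plane $D(A)$ consists of Hodge classes on a fourfold, which are algebraic.

In the other three cases, let $K$ act on $E$ with signature $(0,1)$. Then $B=A\times E^{p-q}$ is of Weil type and has dimension $2p$. If $p=2$, its Weil classes are algebraic by Theorem~\ref{thm:markman}. If $p=3$, consider a product polarization on $B$. Its Hermitian form has signature $(3,3)$, so the determinant is $-a/b$ with $a,b$ positive integers. Multiplying the polarization of one factor $E$ by $ab$ changes the determinant to $-a^2$. The discriminant is now $-1$, and the Weil classes on $B$ are algebraic by the same theorem.

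A non-zero Weil class on $B$ has the form $x\otimes y+\bar x\otimes\bar y$, where $x,\bar x$ is a basis of $D(A)_\CC$, and $y,\bar y$ are linearly independent in $H^{p-q}(E^{p-q},\CC)$. As a correspondence, it maps $H^{p-q}(E^{p-q})$ onto $D(A)$.
\end{proof}

We are now ready to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isogeny induces an algebraic isomorphism in cohomology, with algebraic inverse. By Proposition~\ref{prop:criterion}, it is thus enough to find an abelian variety which controls the family \eqref{eq:decomposition}. By Lemma~\ref{lem:product}, the $M$-invariants in the cohomology of its very general fibre are
\[
H^\bullet(A_0)\otimes\bigotimes_{i=1}^sH^\bullet(A_i^{n_i})^{G_i}.
\]
If $A_i$ is a Mumford fourfold, then $n_i=1$. The corresponding factor consists of Hodge classes on $A_i$, which are algebraic, and we let $E_i$ be a point. For the other $i$, let $E_i$ be given by Lemma~\ref{lem:invariants}. It can be chosen independently of $t$, since it depends only on the endomorphism algebra of the geometric generic fibre of $\mathcal{A}_i$. Then $Y=A_0\times E_1\times\dots\times E_s$ controls the family.
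\end{proof}

\begin{remark}\label{rmk:powers}
If no moving factor is a Mumford fourfold, the same variety $Y$ controls all fibre powers of \eqref{eq:decomposition}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:fourfolds}]
By Theorem~\ref{thm:main}, we only need to exclude that the very general fibre $A$ is of type (E1). Suppose that it is, and let $F$ be its endomorphism field. Some power $N$ of the local monodromy on $H^1(A)$ is unipotent and $F$-linear. By Theorem~\ref{thm:groups}, one eigenspace of $F$ is contained in $H^{1,0}(A)$. The polarization gives a definite Hermitian form on it, preserved by $N$. So $N$ is the identity on this eigenspace. The other eigenspaces are Galois conjugate to it, and hence $N=1$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimfour}]
We apply the Beauville--Bogomolov decomposition \cite{Be83} to the geometric generic fibre. Over a finite \'etale cover $U$ of a dense open subset of $C$, we obtain a finite \'etale cover $\pi\colon\mathcal{Z}\to X_U$. Here $\mathcal{Z}$ is either an abelian scheme of relative dimension $3$, or a product $\mathcal{S}\times_U\mathcal{E}$ of a family of K3 surfaces and a family of elliptic curves. We have $\pi_*\pi^*=\deg\pi$. Hence the smooth fibres of $X_U$ satisfy the standard conjectures by Lemma~\ref{lem:span}, and a variety which controls $\mathcal{Z}$ also controls $X_U$. The abelian case has been treated above. By Proposition~\ref{prop:criterion}, it remains to control $\mathcal{S}\times_U\mathcal{E}$ by a product of curves and surfaces.

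Let $S\times E$ be a very general fibre. Put $V=H^1(E)$, and let $T\subset H^2(S)$ be the transcendental part, which is an irreducible Hodge structure. The algebraic classes on $S$ and $E$ are fixed by $M$. So we only have to consider $V^M$, $T^M$ and $(T\otimes V)^M$.

If $V^M\neq 0$, then $\mathcal{E}$ is isotrivial. If $T^M\neq 0$, then $T^M=T$, and $\mathcal{S}$ is isotrivial by Theorem~\ref{thm:monodromy} and the Torelli theorem. In these cases we take $E$, respectively $S$, as a factor of the controlling variety. If $\mathcal{E}$ is isotrivial, then $(T\otimes V)^M=T^M\otimes V$ and we are done.

Assume that $\mathcal{E}$ is not isotrivial, so that $M$ acts on $V$ through $\mathrm{SL}(V)$, and that
\[
P=\Hom_M(V,T)\cong(T\otimes V)^M
\]
is non-zero. The evaluation map $\varepsilon\colon P\otimes V\to T$ is injective, as $V$ is absolutely irreducible. It is a morphism of Hodge structures, and hence an isomorphism. Since $h^{2,0}(T)=1$, we have $P\cong H^1(E')$ for an elliptic curve $E'$. By Theorem~\ref{thm:monodromy}, the isogeny class of $E'$ does not depend on $t$.

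The $M$-invariant symmetric forms on $P\otimes V$ span a line. Thus $\varepsilon$ is a similitude from the transcendental part of the Kummer surface of $E'\times E$ to $T$. Its multiplier is positive, by the Hodge--Riemann relations. Replacing $E'$ by an isogenous curve rescales the form by an arbitrary positive rational number, so we may assume that $\varepsilon$ is an isometry. By Witt's theorem it extends to a rational Hodge isometry between the second cohomology groups of the two K3 surfaces. Any such isometry is algebraic, by Buskin's theorem \cite{Bu19}. So $\varepsilon$ is induced by a cycle on $E'\times E\times S$.

Let $\delta$ be a generator of $(V\otimes V)^M$; it is a divisor class on $E\times E$. Then $(T\otimes V)^M$ is the image of the algebraic map
\[
H^1(E')\to H^3(S\times E),\qquad x\mapsto(\varepsilon\otimes\mathrm{id})(x\otimes\delta).
\]
We conclude by taking a fixed curve in the isogeny class of $E'$ as a further factor.
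\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
Let $U\subset C$ be the locus over which $f$ is smooth. The intermediate Jacobians of the fibres form an abelian scheme $\mathcal{J}\to U$, by \cite[4.4.3]{De71}. Its very general fibre $J_t$ is a fourfold of Weil type, by Theorem~\ref{thm:jacobian}. If it is not simple, all moving factors have dimension at most $3$. If it is simple, it is not a Mumford fourfold, as it has non-trivial endomorphisms. Nor is it of type (E1): by Theorem~\ref{thm:groups}, an imaginary quadratic subfield of the endomorphism field would then have signature $(3,1)$. By Remark~\ref{rmk:powers}, there is an abelian variety $Y$ which controls all fibre powers of $\mathcal{J}$.

By Theorem~\ref{thm:jacobian}, the fibre $X_t$ is motivated by $J_t$. It therefore satisfies the standard conjectures, and there is a surjection
\[
\bigoplus_jH^{i_j}(J_t^{r_j})\to H^\bullet(X_t)
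\]
whose components are algebraic. By Remark~\ref{rmk:spread}, it is equivariant for the connected monodromy group $M$ of $X_U\times_U\mathcal{J}$. This group is semisimple, so the map remains surjective on $M$-invariants. Hence $Y$ controls $X_U$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{remark}\label{rmk:exceptions}
The proof of Theorem~\ref{thm:main} would cover case (E2) if the Weil classes on the eightfolds $A\times E^3$ were algebraic. A proof of this was announced in \cite{Op26}, but that preprint has been withdrawn, and we do not use it. In case (E1), the invariant part $\bigwedge_F^2H^1(A)\subset H^2(A)$ carries a holomorphic two-form, and we do not know how to obtain it from a fixed variety in general. For a repeated Mumford fourfold, our argument would need the algebraicity of the exceptional Hodge classes on its powers.
\end{remark}

\end{document}
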